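# Dilute two-dimensional Fermi gas with Rashba spin-orbit coupling: the exact leading-order equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of a repulsive two-dimensional Rashba Fermi gas in the dilute limit. For every bounded, radial, finite-range repulsion, the energy per particle is asymptotic to $\pi\xi\sqrt G\,n^{3/2}$. The constant $G$ solves a two-body forward-scattering problem. The number $\xi$ is universal, is given by a variational formula, and satisfies $\sqrt3/2\le\xi\le1$. We also give the resulting chemical potential and the density profile in a harmonic trap.

---

Raman beams can couple spin and momentum in atomic Fermi gases, along one direction [1] or in a plane [2]. For a coupling of Rashba type the lowest single-particle states form a ring. Salasnich [3] computed the equation of state of this two-dimensional gas without interactions and found $\mu/\epsilon_R=(n/n_R)^2$ below the Rashba density $n_R$. This requires $g_{2D}n\ll\mu$, which fails at low density for any fixed repulsion. Berg, Rudner and Kivelson [4] found a ferromagnetic trial state with energy per particle of order $n^{3/2}$ (see also [5]). Ruhman and Berg [6] obtained the same law from a mean-field theory with a $t$-matrix interaction. These works compare selected candidate states and give no lower bound on the energy.

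In this paper we obtain the leading term of the energy of the full many-body Hamiltonian, including its coefficient. We assume nothing about the ground state or the strength of the potential. The gas reduces to one-dimensional Fermi gases living on straight lines, and lines that are far from parallel do not cross. Three ideas are adapted from earlier work: using only the high momenta for scattering [7], obtaining mean-field behavior by conditioning on a random sample [8], and counting overlaps of thin tubes [9].

We set $\hbar=2m=mv_R/\hbar=1$, so that $\epsilon_R=1$ and $n_R=1/\pi$. After a spin rotation and an energy shift, the Hamiltonian is

$$H=\sum_i(\boldsymbol\sigma_i\cdot p_i-1)^2+\sum_{i<j}v(x_i-x_j).\tag{1}$$

The potential $v\ge0$ is radial, bounded and compactly supported, with $\int v>0$. A mode has energy $\kappa^2$, where $\kappa=\big||p|-1\big|$ in the lower band and $\kappa=|p|+1$ in the upper band. The lower-band spinor in the direction $e_\varphi=(\cos\varphi,\sin\varphi)$ is $u(\varphi)=(1,e^{i\varphi})/\sqrt2$.

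Let $E(n)$ be the ground-state energy per unit area in the thermodynamic limit. We use two standard facts.

- $E$ is convex and nondecreasing. Any Fock-space state in a rectangle gives $E(\langle N\rangle/A)\le\langle H\rangle/A$, where $A$ is the area of the rectangle enlarged by the range of $v$ [10].
- A state can be *localized* by a function $0\le\Theta\le1$. The result is a Fock-space state whose density matrices are multiplied by $\Theta$ in every variable [11].

We first define the two-body constant. Two fermions on the ring have the relative wave function

$$\zeta_{\varphi\varphi'}(r)=u(\varphi)\otimes u(\varphi')\,e^{i(e_\varphi-e_{\varphi'})\cdot r/2}-(\varphi\leftrightarrow\varphi').$$

With $u=u(0)$ and $u'=u'(0)$, its forward limit is

$$\zeta=\lim_{\alpha\to0}\alpha^{-1}\zeta_{\alpha/2,-\alpha/2}=u'\otimes u-u\otimes u'+ir_2\,u\otimes u .$$

Let $Q_P$ be the quadratic form of the kinetic energy of a pair with total momentum $P$. We define

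$$G=2\inf_{\chi\in H^1(\mathbb R^2;\mathbb C^4)}\Big\{\int v\,|\zeta+\chi|^2+Q_{2e_0}(\chi)\Big\}.\tag{2}$$

This constant is positive. Indeed, the symbol of $Q_{2e_0}$ degenerates only at relative momentum $k=0$. There one eigenvalue is of order $k_1^2+k_2^4$, and the corresponding component of $\widehat{v\zeta}$ is $O(|k|)$. Since $|k|^2/(k_1^2+k_2^4)$ is locally integrable,

$$|\langle v\zeta,\chi\rangle|^2\le C\,Q_{2e_0}(\chi).$$

Writing $\int v|\zeta|^2=\langle v\zeta,\zeta+\chi\rangle-\langle v\zeta,\chi\rangle$ now gives $G>0$. The same bound gives the weak-coupling value $G\simeq\int v(r)(1+r^2)\,dr$. For a weak short-range potential this is $2mg_{2D}/\hbar^2$ in the notation of [3].

We next define the universal constant. A *ray state* assigns an operator $0\le\gamma_{t,y}\le1$ on $L^2(\mathbb R)$ to each line $Y=y+tX$. Its densities are $\rho_t(X,y+tX)=\gamma_{t,y}(X,X)$. Its mass, kinetic energy and interaction energy are

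$$\mathcal N=\int\operatorname{tr}\gamma_{t,y}\,dt\,dy,\qquad \mathcal T=\int\operatorname{tr}(-\partial^2\gamma_{t,y})\,dt\,dy,$$

$$\mathcal I=\frac12\int (t-t')^2\rho_t\rho_{t'}\,dt\,dt'\,dX\,dY .$$

We set

$$\xi=\inf\frac{(\mathcal T+\mathcal I)\,|\Omega|^{3/2}}{\mathcal N^{5/2}},\tag{3}$$

where the infimum runs over axis-parallel rectangles $\Omega$ and ray states supported in $\Omega$.

**Theorem.** *As $n\to0$,*

$$E(n)=\big(\xi+o(1)\big)\,\pi\sqrt G\;n^{5/2},\qquad \frac{\sqrt3}{2}\le\xi\le1 .\tag{4}$$

The bounds on $\xi$ are short. Fill the one-dimensional momenta $4k^2+t^2<1$ on every line. Per unit area, this gives $\mathcal N=1/4$ and $\mathcal T=\mathcal I=1/64$. Cutting the state off to a large rectangle shows that $\xi\le1$. This is the uniform ferromagnet of [4].

For the other bound we use the sharp Lieb–Thirring inequality of Read and Schulz [12]. For $0\le\gamma\le1$ on $L^2(\mathbb R)$ with density $\rho$, it states that

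$$\operatorname{tr}(-\partial^2\gamma)\ge\frac{\pi^2}{4}\int\rho^3 .\tag{5}$$

Put $\varrho_j=\int t^j\rho_t\,dt$, so that $\mathcal I=\int(\varrho_0\varrho_2-\varrho_1^2)$. At fixed moments, a semicircle in $t$ minimizes $\int\rho_t^3\,dt$. Hence

$$(\varrho_0\varrho_2-\varrho_1^2)\int\rho_t^3\,dt\ge\frac{3\varrho_0^5}{4\pi^2}.$$

It follows that $\mathcal T+\mathcal I\ge\frac{\sqrt3}2\int\varrho_0^{5/2}$, and Jensen's inequality gives $\xi\ge\sqrt3/2$.

To prove the asymptotics we introduce the angular and radial widths $\theta$ and $\delta$ of the Fermi sea by

$$n=\frac{\delta\theta}{2\pi},\qquad \delta=\frac{G\theta^3}{8\pi}.\tag{6}$$

Then $\delta^2=\pi\sqrt G\,n^{3/2}=Gn\theta^2/4$. A box of side $1/\delta$ holds of order $\theta^{-2}$ particles, with total energy of order $\theta^4$.

Let $c(p)$ annihilate the mode $p$, and let

$$\psi[m](x)=(2\pi)^{-1}\int m(p)e^{ip\cdot x}c(p)\,dp .$$

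This operator has norm $\|m\|_2/2\pi$. Therefore, if $|m|\le1_S$ and $|m'|\le1_{S'}$,

$$\int\|\psi[m](x)\psi[m'](x)\Psi\|^2dx\le N_S\,|S'|,\tag{7}$$

where $N_S$ is the mean number of particles in $S$. With $\psi$ the full spinor field, put $B_r(x)=\psi(x+r/2)\otimes\psi(x-r/2)$. The interaction energy is

$$V=\frac12\iint v(r)\|B_r(x)\Psi\|^2dx\,dr .$$

**We begin with the upper bound.** Take a ray state in a rectangle and fix a small $\beta>0$. Discarding steep lines lowers the energy and loses little mass, so we may assume $|t|\le t_0$.

Stack $\lceil1/\theta\rceil$ copies along $Y$, and compress each $\gamma_{t,y}$ to momenta $|k|\le k_0$. The compression does not increase $\mathcal T$. As $k_0\to\infty$, the densities converge in $L^1$ and stay bounded in $L^3$ by (5), so $\mathcal I$ converges. These statements hold per copy, uniformly in $\theta$. We fix $k_0$ so that $\mathcal N$ and $\mathcal I$ change by at most a fraction $\beta$, and at most a fraction $\beta^4$ of the mass lies outside the stack.

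Pass to the physical coordinates $x_1=X/\delta$ and $x_2=\theta Y/\delta$. Let $\Phi_{q,z}(x_2)$ be normalized wave packets with position $z$, momentum $q$ and width $\theta^{-7/4}$. They are built from one profile with smooth, compactly supported Fourier transform. As in the coherent-state method [13], define on the lower band

$$\Gamma=U\Big(\int\frac{dq\,dz}{2\pi}\;\gamma_{q/\theta,\,\delta z/\theta}\otimes|\Phi_{q,z}\rangle\langle\Phi_{q,z}|\Big)U^*,\qquad U=e^{ix_1\sqrt{1-p_2^2}},$$

with $\gamma$ dilated to the variable $x_1$. Then $0\le\Gamma\le1$. The quasi-free state of $\Gamma$ occupies a set of modes of area $O(n)$, within $O(\theta)$ of $e_0$. With $J=n\theta/\delta^2$, its particle number is $J\mathcal N$ and its kinetic energy is at most $J\delta^2\mathcal T$.

For bounded $X$, the operator $U$ translates $\Phi_{q,z}$ by $qx_1$, up to a phase and an error $O(\theta^{1/2})$. The width of the packet is $o(1)$ in the variable $Y$. Hence

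$$\frac{\langle\psi[p_2^i]^*\psi[p_2^j]\rangle}{n\theta^{i+j}}\longrightarrow\varrho_{i+j},\qquad i,j\in\{0,1\},$$

in $L^1$ per copy. These functions are uniformly bounded, so they also converge in $L^2$. For $A(x)=\psi[p_2](x)\psi[1](x)$, restricted to the occupied modes, Wick's rule gives

$$\frac G4\int\langle A^*A\rangle\,dx=(1+o(1))\,J\delta^2\mathcal I=O(\theta^4).\tag{8}$$

Taylor expansion of the multipliers around $e_0$ shows that $B_r=\zeta(r)A$ on this state. By (7), the error has squared norm $O(\theta^6)$.

Choose $\chi$ within $\beta$ of the infimum in (2). We may take it antisymmetric under exchange, with $\hat\chi$ compactly supported away from the circles $|e_0\pm k|=1$. Apply $1+\hat C$ to the state, where

$$\hat C=\frac12\iint B_r(x)^*\cdot\chi(r)\,A(x)\,dx\,dr .$$

The created pair lies in modes that were empty. It therefore changes the squared norm by $O(\theta^4)$ and produces no kinetic cross terms. Its kinetic energy is $\frac12(Q_{2e_0}(\chi)+o(1))\int\langle A^*A\rangle$. When $B_r$ annihilates this pair, it yields $\chi(r)A$.

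The remaining terms are the kinetic energy of the spectators and the terms in which $B_r$ leaves a created particle behind. They are $O(\theta^6)$, by (7) and the bound

$$\int\langle A^*\hat NA\rangle\le Cn\theta^2\langle\hat N^2\rangle=O(\theta^2).$$

By (2) and (8), the total energy is at most $(1+O(\beta))J\delta^2(\mathcal T+\mathcal I)$.

Finally, localize to the stack enlarged by $\beta/\delta$. This lowers $V$. It raises the square root of the kinetic energy by at most $C(\delta/\beta)(\beta^4\langle N\rangle)^{1/2}$. Let $\theta\to0$, then $\beta\to0$, and optimize over ray states. Since $E$ is monotone, this proves the upper bound in (4).

**We now turn to the lower bound.** It suffices to prove the following for each fixed $L$. Every $N$-particle state $\Psi$ in a square of side $L/\delta$, with $N=O(\theta^{-2})$ and $\langle H\rangle=O(\theta^4)$, satisfies

$$\langle H\rangle\ge\pi\xi\sqrt G\,N^{5/2}\Big(\frac{\delta}{L+2}\Big)^3-o(\theta^4).\tag{9}$$

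To see this, localize a large ground state to such a square with a cutoff of slope at most $\delta L^{-1/2}$, and average over translations. The averaged state has

$$\bar N=(1-O(L^{-1/2}))\,nL^2/\delta^2$$

particles and energy at most $(L/\delta)^2(E(n)+Cn\delta^2/L)$.

The ground-state energy $E_N$ of the square has $E_N/N$ nondecreasing, as one sees by tracing out particles and using $v\ge0$. So (9) for $N\le2nL^2/\delta^2$ bounds $E_N$ below, for all $N$, by the tangent at $\bar N$ to the main term of (9). The error is $o(\theta^4)(1+N/\bar N)$. Averaging over $N$, and letting $\theta\to0$ and then $L\to\infty$, gives (4).

To prove (9) we fix

$$\varepsilon=\theta^{0.001},\quad \Lambda=\theta^{2.6},\quad \eta\simeq\theta^{1.55},\quad \tau_0=\varepsilon\theta,\quad \tau_1=\theta/\varepsilon^4,\quad K=\varepsilon^{-1/4}.$$

The sign $\lesssim$ allows constants and powers of $\ln(1/\theta)$. A mode is *low* if $\kappa\le\Lambda$ and *high* if $\kappa>\varepsilon^2$. We divide the modes into the shell $\kappa\le\delta$ and dyadic shells above it, also cut at $\Lambda$ and $\varepsilon^2$. A shell $S$ of scale $\kappa$ has $N_S\lesssim\theta^4/\kappa^2$.

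Let $\hat T$ be the kinetic energy and $\Pi_0$ the projection onto states with no high particle. Put

$$W=\Pi_0\,e^{-\varepsilon\hat T/\theta^4},\qquad\Psi'=W\Psi .$$

Then $\|\Psi-\Psi'\|\to0$. For a pair operator $B(x)$ we write $\|B\|^2=\int\|WB(x)\Psi\|^2dx$. The Fourier variable of $x$ is the total momentum $P$, and $\|B\|_R$ denotes this norm restricted to $P\in R$.

The factor $W$ gives a second bound besides (7). If $S'$ lies in a shell of scale $\kappa'$, then

$$\int_{S'}c^*W^2c\lesssim1+\frac{\theta^4}{\varepsilon\kappa'^2}.$$

For the lowest shell this follows from the bound on $N$. Cauchy–Schwarz at fixed $P$ therefore yields

$$\|\psi[m]\psi[m']\|_R^2\lesssim N_S\Big(1+\frac{\theta^4}{\varepsilon\kappa'^2}\Big)\sup_{P\in R}|S\cap(P-S')| .\tag{10}$$

Split $B_r=B_r^{\rm ll}+B_r^{\rm hh}+B_r^{\rm rest}$. The first term has both modes low, and the second has both modes high.

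**Lemma 1.** *Let $\tau\ge\tau_0/2$. Let $R$ be the set of $P$ with $|P|=2\cos(\alpha/2)$ and $\tau\le\sin\alpha\le2\tau$, with $\alpha$ either acute or obtuse. Put $w=\tau$ in the acute case and $w=1$ in the obtuse case. Then, uniformly for $r\in\operatorname{supp}v$,*

$$\|B_r^{\rm rest}\|_R^2\lesssim\varepsilon\theta^4+w^2\theta^{2.05}.$$

*Proof.* Consider a pair of shells with scales $\kappa\ge\kappa'$. Then $\kappa>\Lambda$ and $\kappa'\le\varepsilon^2$. There are polylogarithmically many pairs with $\kappa\le1$, and the bounds below decay geometrically for $\kappa>1$. It is thus enough to treat one pair.

Put $\omega=\min(1,\tau+\sqrt\kappa)$ in the acute case and $\omega=\min(1,\tau+\kappa/\tau)$ in the obtuse case. Let $p+q=P\in R$, and suppose $\omega$ is small.

- In the acute case, $|p-q|^2=2p^2+2q^2-P^2$ puts $p$ and $q$ within $O(\omega)$ of $P/|P|$.
- In the obtuse case, $2p\cdot P=P^2+p^2-q^2$ makes them perpendicular to $P$ up to $O(\omega)$.

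Split $R$ by the direction of $P$ into angles of size $\omega$. The pieces are orthogonal. Each involves a set of directions of measure $O(\omega)$, and these sets have bounded overlap. So (7) gives the bound

$$\theta^4\kappa'\omega/\kappa^2 .\tag{11}$$

In the acute case, both (11) and (10) gain a factor $\omega^2$. The reason is that the multipliers $u\,e^{\pm ip\cdot r/2}$ are constant up to $O(\omega)$ on each piece, and the constant part cancels by anticommutation.

Let $c$ be a small constant. If $\kappa>c\tau^2$, we obtain $\theta^4\sqrt{\kappa'}\le\varepsilon\theta^4$ in the acute case and $\theta^4/\tau$ in the obtuse case. Both suffice.

If $\kappa\le c\tau^2$, then $\omega$ is of order $\tau$. The two shells cross with Jacobian of order $\tau$, so the area in (10) is $O(\kappa\kappa'/\tau)$. The smaller of (10) and (11) is then bounded, using a geometric mean, by

$$\frac{\theta^4}{\tau}+\frac{\theta^6}{\varepsilon^{1/2}\kappa^{3/2}}\lesssim\theta^{2.05}.$$

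The extra factor in the acute case supplies $w^2$. ∎

We now divide the low modes into sectors $S_a$ of angle $\eta$, centered at $\varphi_a$. Put $\psi_a=\psi[1_{S_a}]$, and let $\alpha_{ab}\in[0,\pi]$ be the angle between two sectors.

The *$\tau$-strips* are the directions within $C\Lambda/\tau$ of a sector edge. By averaging over rotations of the grid, we choose it so that the $\tau$-strips of each low shell contain $\lesssim(\Lambda/\tau\eta)\,\theta^4/\kappa^2$ particles, for all dyadic $\tau\ge\tau_0/2$. Define

$$n_{ab}=\int\|\psi_a(x)\psi_b(x)\Psi'\|^2dx,\qquad f(\alpha)=\min(\alpha^2,K^2\theta^2).$$

Let $T_{\rm h}$ be the kinetic energy of the high modes in $\Psi$.

**Lemma 2.**

$$T_{\rm h}+V\ge(1-o(1))\,\frac G8\sum_{a,b}f(\alpha_{ab})\,n_{ab}-o(\theta^4).$$

*Proof.* Applying (7) shell by shell gives

$$\sum_{\sin\alpha_{ab}\le\tau}n_{ab}\lesssim\tau\theta\qquad(\tau\ge\tau_0).\tag{12}$$

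Pairs with $\sin\alpha_{ab}<\tau_0$ therefore contribute $\lesssim K^2\varepsilon\theta^4=o(\theta^4)$.

We group the other pairs into classes $\tau\le\sin\alpha_{ab}\le\tau'$. The *near* class consists of the acute pairs with $\tau=\tau_0$ and $\tau'=\tau_1$. The remaining pairs form dyadic *far* classes, each acute or obtuse. Put $w=\tau'$ for acute classes and $w=1$ for obtuse ones.

Fix a class and trim the $\tau$-strips from all sectors. Since $\Lambda\ll\tau^2$, the total momentum of a pair in this class determines its two directions up to $O(\Lambda/\tau)$. Hence the sumset of a trimmed pair in the class meets the sumset of no other trimmed pair.

Let $R$ be the union of these sumsets, and let $A_{ab}$ be $\psi_a\psi_b\Psi'$ with trimmed sectors. We claim that, on $R$,

$$WB^{\rm ll}_r\Psi=\sum_{a<b\ \text{in the class}}\zeta_{\varphi_a\varphi_b}(r)A_{ab}+\text{error},\qquad\|\text{error}\|^2\lesssim w^2\frac{\tau'}{\tau}\theta^{2.05}.\tag{13}$$

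There are two sources of error.

- Terms with a mode in a strip are estimated as in (11), with $\omega=\tau'$. They give $w^2\tau'\theta\,\Lambda/(\tau\eta)$, which is the stated bound.
- In the other terms we commute $W$ to the right and freeze the multipliers at the sector centers. This changes the multipliers by $O(\eta+\varepsilon\Lambda^2/\theta^4)=O(\theta^{1.2})$. As in (12), the cost is $\lesssim\theta^{3.4}\tau'$, which is smaller.

The strip estimate also shows that

$$\sum\|\psi_a\psi_b\Psi'-A_{ab}\|^2\lesssim(\tau'/\tau)\,\theta^{2.05}.$$

Let $\chi_P(r)$ be the Fourier transform in $x$ of $WB^{\rm hh}_r\Psi$. The operator $\int_{\rm high}c^*\Pi_0c$ is a projection, so

$$\frac12\int Q_P(\chi_P)\,dP\le T_{\rm h},\qquad\int\|\chi_P\|^2dP\le T_{\rm h}/\varepsilon^4.\tag{14}$$

Consider a far class. By continuity, $\int v|\zeta_{\varphi_a\varphi_b}|^2\ge c\,\alpha_{ab}^2$ for all angles. Lemma 1, (13), (14) and the boundedness of $v$ give

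$$w^2\sum n_{ab}\lesssim\theta^4/\varepsilon^4+w^2\theta^{2.05}.$$

Since $w\ge\tau_1$, we get $\sum n_{ab}\lesssim\varepsilon^4\theta^2$. The far classes thus contribute $o(\theta^4)$ to the sum in the lemma.

For the near class, the errors in Lemma 1 and (13) are $\lesssim\varepsilon\theta^4$. Fix $P$ in the sumset of $(a,b)$ and rotate the bisector of the two sectors to $e_0$. Then

$$\zeta_{\varphi_a\varphi_b}=\pm\alpha_{ab}(\zeta+o(1))\quad\text{on }\operatorname{supp}v,\qquad|P-2e_0|\ll\varepsilon^2 .$$

Because $\chi_P$ contains only high modes, $Q_P(\chi_P)=(1+o(1))Q_{2e_0}(\chi_P)$. Project onto the Fock-space vector $\hat A_{ab}(P)$ and use (2). This gives

$$\int v\,\|\zeta_{\varphi_a\varphi_b}\hat A_{ab}(P)+\chi_P\|^2+Q_P(\chi_P)\ge(1-o(1))\frac G2\alpha_{ab}^2\|\hat A_{ab}(P)\|^2 .$$

Integrate over the disjoint sumsets, divide by two, and use (14). ∎

**The next step replaces $\Psi'$ by a random ray state.** Normalize $\Psi'$. For each low particle, measure its sector and its position. This gives a point process with pair intensities $\|\psi_a(x)\psi_b(x')\Psi'\|^2$.

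Let $\nu_a$ be the point measure of sector $a$, with its Fourier transform restricted to the difference set $S_a-S_a$. That set has area $O(\Lambda\eta)$. The pair intensities are band-limited to these difference sets, and $\psi_a(x)^2=0$. Hence, in $L^2(\mathbb R^2)$,

$$\mathbb E\langle\nu_a,\nu_b\rangle=n_{ab}\quad(a\ne b),\qquad\sum_a\mathbb E\|\nu_a\|^2\lesssim N\Lambda\eta\lesssim\theta^{2.15}.$$

Sample each sector independently with probability $\varepsilon$. Drop the sampled sectors from the sum in Lemma 2, and condition on their points. Each unsampled sector then has a one-body density matrix $0\le\gamma_a\le1_{S_a}$. Its density $\bar\nu_a$ is the conditional mean of $\nu_a$.

Expand $f=\sum_jf_je^{ij\alpha}$, where $\sum_j|f_j|=O(K^2\theta^2)$. Since $f(0)=0$,

$$\sum_{a,b\ \rm unsampled}f(\alpha_{ab})\langle\nu_a,\nu_b\rangle=\sum_jf_j\|Z_j\|^2,\qquad Z_j=\sum_{a\ \rm unsampled}e^{ij\varphi_a}\nu_a .$$

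The corresponding sum over sampled sectors, multiplied by $(1-\varepsilon)/\varepsilon$, estimates $Z_j$ with mean-square error at most $\varepsilon^{-1}\sum_a\mathbb E\|\nu_a\|^2$. This bounds the mean conditional variance of $Z_j$. Replacing every $\nu_a$ by $\bar\nu_a$ therefore costs $\lesssim K^2\varepsilon^{-1}\theta^{4.15}=o(\theta^4)$.

Write a line as $x=se_\varphi+ye_\varphi^\perp$. For $\varphi$ in an unsampled sector $a$, define

$$\gamma_{\varphi,y}(s,s')=\frac{2\pi\, e^{-i(s-s')}}{(1+\Lambda)\eta}\,\gamma_a\big(se_\varphi+ye_\varphi^\perp,\ s'e_\varphi+ye_\varphi^\perp\big).$$

The width of $S_a$ perpendicular to $e_\varphi$ is at most $(1+\Lambda)\eta$, so $0\le\gamma_{\varphi,y}\le1$. The density of this operator is proportional to $\bar\nu_a$. Its momenta satisfy $|p\cdot e_\varphi-1|\le\kappa+\eta^2$, and $\eta^2\ll\delta$.

We also replace $\alpha_{ab}$ by the angle between the lines. For $\alpha_{ab}\ge\eta/\varepsilon$ this changes $f$ by a factor $1+O(\varepsilon)$. The other pairs, including $a=b$, cost $\lesssim(\eta/\varepsilon)^3N\Lambda=o(\theta^4)$.

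The sector projections move only $o(\theta^{-2})$ particles farther than $1/(2\delta)$ from the box. To check this, replace $1_{S_a}$ by a smooth $m_a$ with $|\nabla m_a|=O(1/\Lambda)$. We let it differ from $1_{S_a}$ only in the $\tau_0$-strips and where $\kappa>\Lambda/2$. These regions hold $o(\theta^{-2})$ particles.

Let $\Theta(\delta x)$ be a smooth cutoff equal to one on the box. Fourier expansion of $\Theta$ gives

$$\sum_a\|[\Theta,m_a]F\|^2\le C(\delta/\Lambda)^2\|F\|^2$$

for every one-body function $F$. This proves the statement for $\Psi$, and hence for $\Psi'$. We may therefore cut the line states off to a square of side $(L+2)/\delta$ at negligible cost.

Now measure lengths in units of $1/\delta$, and give lines the measure $d\ell=d\varphi\,dy/\theta$. Define $\mathcal N$ and $\mathcal T$ as before with this measure, and set

$$\mathcal I_K=\frac12\int\min\Big(\frac{\alpha^2}{\theta^2},K^2\Big)\rho_\varphi\rho_{\varphi'}\,\frac{d\varphi\,d\varphi'}{\theta^2}\,dx,$$

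where $\alpha$ is the angle between $\varphi$ and $\varphi'$. Only $O(\theta^4/\Lambda^2)=o(\theta^{-2})$ particles are not low. Adding the low kinetic energy to Lemma 2 and using (6), we obtain

$$\langle H\rangle\ge\frac{\theta\delta}{2\pi}\big(\mathbb E(\mathcal T+\mathcal I_K)-o(1)\big),\qquad N=\frac{\theta}{2\pi\delta}\big(\mathbb E\,\mathcal N+o(1)\big).\tag{15}$$

These line states may use all directions, and their interaction is truncated. The last lemma shows that neither freedom lowers the energy. Together with (15) and Jensen's inequality, it gives (9).

**Lemma 3.** *Let $K\to\infty$ and $K\theta\to0$. For states supported in a square of side $L$, uniformly for bounded $\mathcal N$,*

$$\mathcal T+\mathcal I_K\ge\xi\,\mathcal N^{5/2}/L^3-o(1).$$

*Proof.* We may assume the left side is bounded. Fix a small $\beta>0$. We shall discard mass $O(\beta)+o(1)$ and place the rest in almost disjoint thin trapezoids. Constants $C$ may depend on $\beta$, but not on the parameters $\lambda$, $M$ and $g$ chosen below.

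*(a) Opposite directions.* Put $b(x)=\int_0^\pi\min(\rho_\varphi,\rho_{\varphi+\pi})\,d\varphi/\theta$. Then $\mathcal I_K\ge K^2\int b^2$, so $\int b\to0$.

On each line, let $\gamma_\pm$ be the states of the two orientations, and let $\Pi_\pm$ project onto the complementary sets where $\rho_\pm$ is the larger density. Then

$$\gamma_++\gamma_-\le(1+\beta)\sum_\pm\Pi_\pm\gamma_\pm\Pi_\pm+(1+\beta^{-1})\sum_\pm\Pi_\mp\gamma_\pm\Pi_\mp .$$

The first sum is at most one. The trace of the second integrates to $\int b$. Replacing the two states by $\min(\gamma_++\gamma_-,1)$ thus loses mass at most $\beta\mathcal N+o(1)$, and it does not raise the energy.

From now on lines are unoriented, with $\varphi\in[0,\pi)$. Put $h=\sqrt K\,\theta$. Choose the origin of $\varphi$ so that the lines within angle $\sqrt h$ of it have mass $o(1)$, and discard them.

*(b) Active intervals.* On each line put $F=(\rho/\operatorname{tr}\gamma)^{1/2}$. By Cauchy–Schwarz [14],

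$$\|F'\|^2\operatorname{tr}\gamma\le\operatorname{tr}(-\partial^2\gamma).$$

Discard the lines with $\|F'\|^2>1/\beta$. Their mass is at most $\beta\mathcal T$.

Let $\beta_0=\beta e^{-1/\beta}$. The *cut state* is $\gamma$ multiplied on both sides by $\min\{1,\beta\ln_+(F/\beta_0)\}$. Cutting loses mass $O(\beta^2)$, lowers $\mathcal I_K$, and multiplies $\mathcal T$ by at most $(1+\beta)^2$.

Divide the $s$-axis into closed intervals $I_i$ of length $\Delta=\beta\beta_0^2/8$. A line is *active* on $I_i$ if $F\ge\beta_0$ somewhere on it. In that case $F\ge\beta_0/2$ on the tripled interval. The cut state lives on active intervals.

*(c) Conflicts.* A *cell* $c$ is an $h\times h$ square of the $(\varphi,y)$ grid together with an interval $I_i$. Its mass $m_c$ is the total mass of the lines in that square which are active on $I_i$. Let $\Sigma_c$ be the segment of the central line over the doubled interval.

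Two cells *conflict* if the angle between their segments satisfies

$$\alpha_{cc'}\ge C_0\big(\operatorname{dist}(\Sigma_c,\Sigma_{c'})+h\big).$$

For $C_0$ large, active lines from conflicting cells cross within the tripled intervals, at an angle at least $h$. In $\mathcal I_K$, a pair of lines has weight $\rho\rho'/\sin\alpha$ at its crossing point, and the kernel is at least $K$ at these angles. Using the uncut state, we get

$$\sum_{\rm conflicts}\frac{m_cm_{c'}}{\alpha_{cc'}}\le\frac CK.\tag{16}$$

Call $c$ *light* if $m_c<\lambda h$, and *heavy* otherwise. Let $m_0$ be the total mass of the light cells. Apply Cauchy–Schwarz to the function

$$\sum_{c\ \rm light}m_ch^{-1}\,1\{\operatorname{dist}(x,\Sigma_c)\le h\}.$$

Its integral is at least $m_0/C$, and its support is bounded. Two of these tubes overlap in area at most $C\min(h^2/\alpha_{cc'},h)$. Each tube meets at most $C$ others with which it does not conflict. Hence $m_0^2\le C/K+C\lambda m_0$. Fix $\lambda$ so that $m_0\le\beta+o(1)$, and discard all lines active in a light cell.

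Also discard the lines active in a heavy cell that conflicts with another heavy cell at an angle at most $K^{1/4}h$. By (16), their mass is $O(K^{-3/4})$.

Call a cell *live* if a surviving line is active in it. Live cells are heavy, and they never conflict at angles up to $K^{1/4}h$.

*(d) Trapezoids.* The *$g$-type* of a line is the set of intervals on which some surviving line within distance $gh$ is active. Distance here means the maximum norm in $(\varphi,y)$.

Types increase with $g$, and there are at most $C$ intervals. So for any large fixed $M$ there is a bounded $g=M^j$ such that the lines whose $g$-type and $Mg$-type differ have mass at most $\beta\mathcal N$. Discard them.

Cut the $(\varphi,y)$ plane into square *blocks* of side $Mgh/2$, separated by corridors of width $\beta Mgh$. For a suitable offset the corridors carry mass $O(\beta)$, which we discard. All lines retained in one block have the same $g$-type, because the $g$-type of each is contained in the $Mg$-type of any other.

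Fix a block and a maximal run of consecutive intervals of its type. Use Cartesian coordinates aligned with the central line of the block, so that $x_1=s+O(Mgh)$. Enlarge the run by this $o(1)$ amount.

Over the run, every point of a retained line is within $Cgh$ of $\Sigma_c$ for some live cell $c$ whose central line is within $2gh$ of that line. Any two such cells form an angle $O(Mgh)\ll K^{1/4}h$, so they do not conflict. The height difference $d(x_1)$ of two retained lines therefore satisfies $|d'|\le C(|d(x_1)|+gh)$ at every point of the run. Since $d$ is affine,

$$\max|d|\le C_1(\min|d|+gh).\tag{17}$$

Order the lines by their height at the left end, and split them into groups at every gap larger than $C_2gh$. By (17), each group lies in the trapezoid between its extreme lines, widened by $C_1gh$. For $C_2$ large, (17) also shows that these trapezoids are disjoint. It shows further that each of their points is within $Cgh$ of a line of the group, and hence within $Cgh$ of one of the live segments above.

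Suppose trapezoids from different blocks meet. Then two associated live segments come within $Cgh$ of each other. If the two cells did not conflict, their central lines would be within $Cgh$ in $(\varphi,y)$. The corridors exclude this once $M$ is large, so the cells conflict. By (16), the total overlap of the trapezoids is at most

$$C\sum_{\rm live\ conflicts}\frac{(gh)^2}{\alpha_{cc'}}\le\frac{Cg^2}{\lambda^2K}\longrightarrow0 .$$

The trapezoids $\Omega_j$ therefore satisfy

$$\sum_j|\Omega_j|\le(L+O(\beta))^2+o(1).$$

*(e) Summation.* The cut orbitals vanish at the ends of each run. Restricting the cut state to the lines and the run of one trapezoid thus costs no kinetic energy. Dropping the interaction between different trapezoids lowers $\mathcal I_K$.

Within a block all angles are $O(Mgh)\ll K\theta$, so the truncation is inactive. The variables $X=x_1$, $Y=x_2/\theta$, $t=\tan\varphi/\theta$ turn each piece into a ray state as in (3). Mass, energy and area all acquire the same factor, up to $1+o(1)$.

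A trapezoid with two sides parallel to the $Y$ axis, joined to its point reflection, forms a parallelogram. A shear maps this parallelogram to a rectangle. Both operations preserve $\mathcal N$, $\mathcal T$ and $\mathcal I$. Each piece therefore has energy at least $(\xi-o(1))\,\mathcal N_j^{5/2}|\Omega_j|^{-3/2}$.

Hölder's inequality gives

$$(1+\beta)^2(\mathcal T+\mathcal I_K)\ge\xi\,\frac{(\sum_j\mathcal N_j)^{5/2}}{(\sum_j|\Omega_j|)^{3/2}}-o(1).$$

Letting $\beta\to0$ proves the lemma, and with it the theorem. ∎

We can now compare with the quasi-ideal gas. Since $E$ is convex, (4) may be differentiated once. Restoring units, both one-sided chemical potentials satisfy

$$\frac{\mu}{\epsilon_R}=\Big(\frac52\,\xi+o(1)\Big)\sqrt{\frac G\pi}\,\Big(\frac n{n_R}\Big)^{3/2}.\tag{18}$$

This replaces the law $(n/n_R)^2$ of [3] as $n\to0$, however weak the repulsion.

The thermodynamic sound formula of [3] is $c_1^2=(n/m)\,\partial\mu/\partial n$. Applied to the leading term of (18), it gives $c_1^2=3\mu/2m$, so that $c_1\propto n^{3/4}$ instead of $c_1\propto n$. This describes the compressibility averaged over a finite ratio of densities. We make no claim about the dynamical sound velocity.

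In a harmonic trap, the local density approximation used in [3] turns (18) into

$$n(r)=n(0)\Big(1-\frac{r^2}{r_c^2}\Big)^{2/3}$$

for a dilute cloud of radius $r_c$. The exponent of the quasi-ideal gas is $1/2$.

In conclusion, the dilute Rashba Fermi gas has the exact equation of state (4). At leading order the potential enters only through the two-body constant $G$. The remaining factor $\xi$ is universal, and the true energy lies at most $13.4\%$ below that of the uniform ferromagnet with coupling $G$.

We have not decided whether $\xi=1$. Even that value would not single out the uniform state. The ray state with the single orbital $\pi^{-1/4}e^{-(X-t)^2/2}$ on each line has $\mathcal N=1$ and $\mathcal T=\mathcal I=1/2$ per unit area, so it gives the same ratio in (3).
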